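# Exact quantum discord of dipolar spin dimers and the unimodality problem for X states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal projective measurement for the quantum discord of two dipolar-coupled spins 1/2 in a longitudinal field. For identical spins there are, at every positive temperature, exactly two critical field strengths. Between them the optimal measurement axis is oblique, and the two-branch formula previously used for this model overestimates the discord. The result follows from a theorem on all two-qubit X states: unless it is constant, the conditional entropy has at most two stationary points at intermediate measurement angles. This bound is attained, in particular by dipolar pairs of unlike spins, so Yurischev's unimodality hypothesis is false in general. We prove that the hypothesis is true whenever the measured qubit is at least as strongly polarized as the other one.

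## I. Introduction

Quantum discord [1,2] is the part of the mutual information of a bipartite system that no measurement on one subsystem can recover. Its evaluation requires an optimization over measurements, which Luo carried out for the Bell-diagonal states [3]. For the wider class of X states, Refs. [4,5] proposed the formula $Q=\min\{Q_1,Q_2\}$. Its two branches correspond to measurement along the quantization axis (polar angle $\theta=0$) and across it ($\theta=\pi/2$).

Kuznetsova and Yurishchev [6] applied this formula to a dipolar dimer in a longitudinal field. They found that the discord vanishes at zero temperature, reaches about 0.083 bit in zero field, and then decays as $T^{-2}$.

The two-branch formula is not exact, because the optimal angle can be intermediate [7–9]. Chen et al. [8] gave sufficient conditions for each branch, with a gap between them, and Huang [9] estimated the worst error numerically. For generalized measurements (POVMs), the optimum was described by Shi et al. [10] and by Sabapathy and Simon [11]. Their convexity arguments do not decide how many competing minima the projective problem can have.

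Yurischev [12] found regions with an intermediate angle numerically, including in thermal anisotropic dimers and heteronuclear dimers. He located their boundaries from the second derivatives of the conditional entropy at $\theta=0$ and $\pi/2$. This method rests on his *unimodality hypothesis* [13]: the conditional entropy of an X state has at most one local extremum in $(0,\pi/2)$. The analogous statement fails for the one-way deficit [14]. For the discord it has numerical support and has been used in later work [14,15], but we know of no earlier proof or counterexample.

Here we settle the hypothesis, replace it by a sharp theorem, and use the theorem to solve the model of Ref. [6] at all temperatures and fields. Sections II and III contain the definitions and the model. Section IV treats arbitrary X states, Sec. V treats dipolar dimers, and Secs. VI and VII discuss and summarize the results.

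## II. Classical and quantum correlations

Entropies $S(\rho)=-\mathrm{Tr}\,\rho\ln\rho$ are in nats. Suppose a measurement on $B$ gives outcome $i$ with probability $p_i$ and leaves $A$ in the state $\rho_A^i$. The classical correlation is the maximum of $S(\rho_A)-\sum_ip_iS(\rho_A^i)$. Subtracting it from the mutual information gives the discord,

$$Q=S(\rho_B)-S(\rho)+\min\sum_ip_iS(\rho_A^i).\tag{1}$$

As in Refs. [1,12,13], the minimum is over rank-one projective measurements. We return to POVMs in Sec. VI.

## III. Hamiltonian and density matrix

In a field along the dimer axis,

$$\mathcal H=\frac D2\left(\sigma_A^x\sigma_B^x+\sigma_A^y\sigma_B^y-2\sigma_A^z\sigma_B^z\right)-\frac12\left(h_A\sigma_A^z+h_B\sigma_B^z\right),\qquad D>0.\tag{2}$$

The model of Ref. [6] has $h_A=h_B=h$. The Gibbs state of (2) is an X state. Up to local rotations, every X state has the form

$$\rho=\frac14\left(1+s_A\sigma_A^z+s_B\sigma_B^z+c_1\sigma_A^x\sigma_B^x+c_2\sigma_A^y\sigma_B^y+c_3\sigma_A^z\sigma_B^z\right).\tag{3}$$

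Put $c=\max\{|c_1|,|c_2|\}$. We assume $|s_B|<1$, since otherwise $\rho$ is a product state.

Let $\mathbf n$ be a unit vector with $n_z=z=\cos\theta$. Spin $B$ is found along $\mathbf n$ with probability $p/2$, where $p=1+s_Bz$. The Bloch vector of $A$ is then $(c_1n_x,\,c_2n_y,\,s_A+c_3z)/p$. At fixed $z$ its length is greatest when the transverse part of $\mathbf n$ lies along the axis belonging to $c$, and it then equals

$$r=\frac Rp,\qquad R^2=(s_A+c_3z)^2+c^2(1-z^2).\tag{4}$$

The same azimuth is optimal for the outcome $-\mathbf n$. Define

$$\varphi(z)=p\,f(r),\qquad f(r)=\tfrac12\left[(1+r)\ln(1+r)+(1-r)\ln(1-r)\right].\tag{5}$$

The conditional entropy to be minimized over $0\le\theta\le\pi/2$ is

$$S_c(\theta)=\ln2-\tfrac12[\varphi(z)+\varphi(-z)]\equiv S_c(\pi/2)-G(\xi),\qquad \xi=z^2.\tag{6}$$

Consequently

$$S_c'(\theta)=G'(\xi)\sin2\theta,\qquad G'(\xi)=\frac{\varphi'(z)-\varphi'(-z)}{4z},\qquad G'(0)=\tfrac12\varphi''(0).\tag{7}$$

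Our task is to count the zeros of $G'$ in $(0,1)$.

## IV. Conditional entropy of X states

### A. Second derivative

By the discriminant of $q_2z^2+2q_1z+q_0$ we mean $q_1^2-q_0q_2$. Let $\delta_0$ and $\delta_1$ be the discriminants of $R^2$ and of $P=p^2-R^2$. Both polynomials are nonnegative on $[-1,1]$, and

$$\delta_0=c^2(s_A^2+c^2-c_3^2),\qquad \delta_1-\delta_0=(c_3-s_As_B)^2-c^2(1-s_B^2).\tag{8}$$

The polynomial $W=\frac12p\,(R^2)'-s_BR^2=p^3rr'$ has degree at most one. Comparing coefficients gives

$$W^2=\delta_0P+\delta_1R^2.\tag{9}$$

We have $\varphi''=R''\operatorname{artanh}r+p\,r'^2/(1-r^2)$ and $R''=-\delta_0/R^3$. With Eq. (9) this becomes

$$\varphi''(z)=\frac{\delta_1-\delta_0M(r)}{pP},\qquad M(r)=(1-r^2)U(r),\tag{10}$$

where

$$U=\frac{\operatorname{artanh}r-r}{r^3}=\sum_{n\ge0}\frac{r^{2n}}{2n+3},\qquad M=\frac13-\sum_{n\ge1}\frac{2r^{2n}}{(2n+1)(2n+3)}.$$

As $r$ goes from 0 to 1, $U$ increases to infinity and $M$ decreases from $1/3$ to 0.

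By Eq. (9), $\delta_0\le0$ implies $\delta_1\ge0$. The following cases are therefore exhaustive.

- **(a)** $\delta_0=\delta_1=0$. Then $W\equiv0$, $\varphi$ is linear, and $S_c$ is constant. This includes $P\equiv0$ and $R\equiv0$.
- **(b)** $3\delta_1\ge\delta_0$, excluding (a). Then $\varphi$ is strictly convex, $G'>0$ on $(0,1)$, and $\theta=0$ is optimal.
- **(c)** $\delta_1\le0<\delta_0$. Then $\varphi$ is strictly concave, $G'<0$ on $(0,1)$, and $\theta=\pi/2$ is optimal.
- **(d)** $0<3\delta_1<\delta_0$.

An isolated zero of $P$ in $(-1,1)$ must be double. It forces $\delta_1=0$ and, by Eq. (9), $\delta_0\ge0$. Outside case (a) it can therefore occur only in case (c), where it is harmless because $\varphi'$ remains continuous.

The sufficient conditions of Ref. [8] correspond to $\delta_0\le0$ and $\delta_1\le0$. Subsections B and C deal with the remaining case (d).

### B. Integral representation

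In case (d), $0<r<1$ on $(-1,1)$ and $W^2\ge\delta_1p^2>0$. Reversing the signs of $s_B$ and $c_3$ replaces $z$ by $-z$ and leaves $S_c$ unchanged. We may thus assume $W>0$, so that $r$ increases with $z$. Put

$$\kappa=\sqrt{\delta_0-\delta_1},\qquad \lambda_0=\frac{\sqrt{\delta_0}}\kappa,\qquad \lambda_1=\frac{\sqrt{\delta_1}}\kappa,\qquad w=\frac W{\kappa p}.$$

Then $\lambda_0^2-\lambda_1^2=1$. Equation (9) gives $w^2=\lambda_0^2-r^2$, and differentiation gives $w'=-\kappa/p^2$. Hence, with $w_0=w(0)$,

$$w=w_0-\frac{\kappa z}p,\qquad \lambda_1<w<\lambda_0\quad(|z|<1).\tag{11}$$

Writing $f(r)=F(w)$, we find

$$F'(w)=-\frac{w\operatorname{artanh}r}r,\qquad \varphi''(z)=\frac{\kappa^2}{p^3}F''(w).\tag{12}$$

Let $\varrho(u)=\sqrt{\lambda_0^2-u^2}$, so that $\varrho(\pm\lambda_1)=1$. Define the continuous function

$$\chi(u)=\begin{cases}-1,&u\le-\lambda_0,\\ \min\{\varrho-1,\ \tfrac12(\varrho-1)\},&-\lambda_0\le u\le\lambda_1,\\ 0,&u\ge\lambda_1.\end{cases}$$

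We claim that

$$F''(w)=\int_{-\infty}^{\lambda_1}\frac{2\chi(u)\,du}{(w-u)^3}.\tag{13}$$

To prove this, set $\eta=\sqrt{(\lambda_0-w)/(\lambda_0+w)}$. The substitution $u=\lambda_0(t^2-1)/(t^2+1)$ gives

$$\int_{-\lambda_0}^{\pm\lambda_1}\frac{du}{\varrho(u)(w-u)}=\int_0^{\lambda_0\pm\lambda_1}\frac{2\,dt}{\lambda_0+w-(\lambda_0-w)t^2}=\frac2r\operatorname{artanh}[(\lambda_0\pm\lambda_1)\eta].$$

The two inverse hyperbolic tangents add up to $\operatorname{artanh}[2\lambda_0\eta/(1+\eta^2)]=\operatorname{artanh}r$.

Now $\chi'=-u/\varrho$ on $(-\lambda_0,-\lambda_1)$ and $\chi'=-u/(2\varrho)$ on $(-\lambda_1,\lambda_1)$. Using $-u/(w-u)=1-w/(w-u)$, we obtain

$$\int_{-\lambda_0}^{\lambda_1}\frac{\chi'(u)\,du}{w-u}=\text{const}-\frac{w\operatorname{artanh}r}r=\text{const}+F'(w).$$

Differentiating in $w$ and integrating by parts yields Eq. (13).

Next we change the integration variable to $k=\kappa/(w_0-u)-s_B$. By Eq. (11), $w-u=(w_0-u)(1-kz)/p$. Equations (12) and (13) then give

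$$\varphi''(z)=\int\frac{2\Phi(k)\,dk}{(1-kz)^3},\qquad \Phi(k)=(k+s_B)\,\chi\!\left(w_0-\frac\kappa{k+s_B}\right),\tag{14}$$

with $\Phi=0$ for $k\le-s_B$.

Let $k_0<k_1<k_2<k_3$ be the images of $u=-\infty,\,-\lambda_0,\,-\lambda_1,\,\lambda_1$. Here $k_0=-s_B>-1$, and $k_3\le1$ because $w>\lambda_1$ for $|z|<1$. Also,

$$P(z)=p^2(w^2-\lambda_1^2)=P(0)(1-k_2z)(1-k_3z).\tag{15}$$

The continuous function $\Phi$ has three properties.

1. It is negative on $(k_0,k_2)$, positive on $(k_2,k_3)$, and zero elsewhere.
2. It is concave on $(-\infty,k_1]$, where $\Phi=-\max\{k-k_0,0\}$. It is also concave on $[k_1,k_3]$. Indeed, $\chi$ is concave on $[-\lambda_0,\lambda_1]$ as a minimum of concave functions, and passing to $t\,\chi(w_0-\kappa/t)$ with $t>0$ preserves concavity.
3. Its left slope at $k_3$ is $-\lambda_1(w_0-\lambda_1)/2$. This exceeds $-1$, since $\lambda_1(\lambda_0-\lambda_1)<1$. By concavity, $\Phi(k)\le k_3-k$ on $[k_1,k_3]$.

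The kernel $2/(1-kz)^3$ is the second derivative of $z^2/(1-kz)$. Integrating Eq. (14) twice, taking the even part in $z$, and differentiating in $\xi$ gives

$$G'(\xi)=\int_0^1\frac{\Psi(k)\,dk}{(1-k^2\xi)^2},\qquad \Psi(k)=\Phi(k)+\Phi(-k).\tag{16}$$

The weight $\Psi$ is not identically zero. Otherwise $\Phi$ would be odd, with equal slopes at the two ends of its support, contrary to properties 2 and 3.

### C. Signs of the weight

A pattern such as $(+,-)$ will mean that $\Psi$ is first nonnegative and then nonpositive as $k$ runs through $[0,1]$. Any part of a pattern may be absent.

*Suppose $k_3\le-k_1$.* This implies $k_3<s_B$. For $k\ge\max\{k_3,0\}$ we have $\Psi(k)=\Phi(-k)$, which is nonnegative for $k\le-k_2$ and nonpositive for $k\ge-k_2$. If $k_3\le0$, this already gives the pattern $(+,-)$.

If $k_3>0$, then $\Psi$ is even and concave on $[-k_3,k_3]\subset[k_1,k_3]$, hence nonincreasing on $[0,k_3]$. When $\Psi(k_3)\ge0$, it is nonnegative on that whole interval. When $\Psi(k_3)<0$, we have $k_3>-k_2$, and $\Psi$ stays nonpositive beyond $k_3$. The pattern is again $(+,-)$.

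*Suppose $k_3>-k_1$,* so that $k_3>|k_1|$. The interval $[-|k_1|,|k_1|]$ lies inside one of the two concavity intervals of $\Phi$. Thus $\Psi$ is even and concave there, and nonincreasing on $[0,|k_1|]$. It is also concave on $[|k_1|,k_3]$, since there $k\in[k_1,k_3]$ and $-k\le k_1$. Two possibilities remain.

- If $k_3\le s_B$, then $\Phi(-k)=k-s_B$ on $[|k_1|,k_3]$, and property 3 gives $\Psi\le k_3-s_B\le0$. Beyond $k_3$, $\Psi(k)=\Phi(-k)\le0$. The pattern is $(+,-)$.
- If $k_3>s_B$, then $\Psi=0$ for $k\ge k_3$. A concave function on $[|k_1|,k_3]$ that vanishes at the right end has the pattern $(-,+)$ there. The full pattern is $(+,-,+)$, and the first plus is absent if $\Psi(0)=2\Phi(0)\le0$.

Collecting the cases, the pattern of $\Psi$ is

$$\begin{cases}(+,-),&k_3\le s_B,\\ (-,+),&k_3>s_B,\ \Phi(0)\le0,\\ (+,-,+),&k_3>s_B,\ \Phi(0)>0.\end{cases}\tag{17}$$

### D. Number of stationary points

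We now apply Laguerre's classical method of counting zeros by sign changes [16]. In every case of (17), there are $0\le\alpha\le\beta\le1$ such that $(k^2-\alpha^2)(k^2-\beta^2)\Psi(k)\ge0$ on $[0,1]$.

Put $N(\xi)=(1-\alpha^2\xi)^2G'(\xi)$. For $0\le\xi<1$, differentiation of Eq. (16) gives

$$N'=2(1-\alpha^2\xi)N_1,\qquad N_1=\int_0^1\frac{(k^2-\alpha^2)\Psi\,dk}{(1-k^2\xi)^3},\tag{18}$$

$$\frac d{d\xi}\left[(1-\beta^2\xi)^3N_1\right]=3(1-\beta^2\xi)^2\int_0^1\frac{(k^2-\alpha^2)(k^2-\beta^2)\Psi\,dk}{(1-k^2\xi)^4}>0.\tag{19}$$

So $N'$ vanishes at most once, and it can change sign only from minus to plus. Hence $G'$ has at most two zeros. If it has two, its successive signs are $+,-,+$.

For the shorter patterns, take $\alpha$ in Eq. (18) to be the point dividing the two signs. Then

$$N'<0\ \text{ for }(+,-),\qquad N'>0\ \text{ for }(-,+),\tag{20}$$

and $G'$ has at most one zero.

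Two zeros therefore require $\Phi(0)>0$, that is, $k_2<0<k_3$. By Eq. (15), the coefficient $s_B^2+c^2-c_3^2$ of $z^2$ in $P$ must then be negative. Moreover, $\delta_0>0$ means $c_3^2-c^2<s_A^2$. Together with cases (a)–(c), this proves the following.

**Theorem 1.** *For every two-qubit X state, $S_c(\theta)$ is either constant or has at most two stationary points in $(0,\pi/2)$. If there are two, the smaller angle is a strict local maximum, the larger is a strict local minimum, and*

$$s_B^2<c_3^2-c^2<s_A^2.\tag{21}$$

*In particular, the unimodality hypothesis holds whenever $|s_A|\le|s_B|$.*

Suppose that (21) fails and $S_c$ is not constant. By Eq. (20), an interior minimum then exists exactly when $G'(0)>0>G'(1)$. Since $S_c''(\pi/2)=-2G'(0)$ and $S_c''(0)=2G'(1)$, this proves for these states the endpoint criterion behind Refs. [12,13].

### E. A state with two extrema

In the basis $|00\rangle,|01\rangle,|10\rangle,|11\rangle$, with the second qubit measured, take

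$$\rho=\frac1{22}\begin{pmatrix}20&0&0&4\\0&1&0&0\\0&0&0&0\\4&0&0&1\end{pmatrix}.\tag{22}$$

Its shape was suggested by the numerical examples of an interior minimum in Ref. [9]. Here $s_A=c_3=10/11$, $s_B=9/11$ and $c=4/11$. It follows that

$$P=\frac{(1-z)(5+3z)}{121},\qquad \delta_0=16\,\delta_1=\frac{256}{11^4},\qquad r(0)^2=\frac{116}{121}.$$

*Near $\theta=0$.* The polynomial $P$ has a simple zero at $z=1$, so Eq. (10) gives $\varphi'(z)\to+\infty$ as $z\to1$. The value $\varphi'(-1)$ is finite. Thus $S_c$ increases for small $\theta>0$.

*Near $\theta=\pi/2$.* We have $0.979<r(0)<0.98$ and $\operatorname{artanh}0.98=\frac12\ln99<2.3$. Therefore

$$M(r(0))<\frac5{121}\cdot\frac{2.3-0.979}{0.979^3}<0.059<\frac1{16}.$$

So $G'(0)>0$, and $S_c$ also increases just below $\pi/2$.

*Endpoint values.* Directly from (22), $S_c(0)=(\ln2)/11>0.063$. The value $S_c(\pi/2)$ is the binary entropy of $\nu=(1-r(0))/2<0.0105$. It is at most $\nu(1-\ln\nu)<0.059$.

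Consequently there are angles $0<\theta_a<\theta_b<\pi/2$ with

$$S_c(\theta_a)>S_c(0)>S_c(\pi/2)>S_c(\theta_b).$$

Both the global maximum and the global minimum are interior. The strict inequalities persist under small changes of $\rho$. Thus **the unimodality hypothesis fails on a nonempty open set of X states, and the bound of two in Theorem 1 is sharp.**

## V. Discord in dipolar dimers

### A. Identical spins

Let $h_A=h_B=h$. Flipping both spins allows us to take $h\ge0$. Put $x=D/k_BT$, $y=h/k_BT$, $g=e^{2x}$, and

$$a=ge^y,\quad d=ge^{-y},\quad b=\cosh x,\quad v=\sinh x,\quad Y=a+d,\quad Z=Y+2b.$$

The Gibbs state has diagonal $(a,b,b,d)/Z$ and central off-diagonal elements $-v/Z$. Thus $s_A=s_B=(a-d)/Z$, $c_3=(Y-2b)/Z$ and $c=2v/Z$. Substitution gives

$$P=\frac4{Z^2}\left[ab(1+z)^2+(g^2+1)(1-z^2)+bd(1-z)^2\right],\tag{23}$$

$$\delta_0=\frac{16v^2}{Z^4}(bY-g^2-1),\qquad \delta_1=\frac{16v^2}{Z^4}K,\tag{24}$$

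where

$$K=\frac{(g^2+1)^2-4g^2b^2}{v^2}=4g^2(4b^2-1)\ge12g^2b^2.$$

Define $y_0>0$ by $bY=3K+g^2+1$. For $y\le y_0$ the state belongs to case (b), and $\theta=0$ is optimal.

For $y>y_0$ it belongs to case (d). Since $bd<g^2$, in this range

$$ab>3K,\qquad \frac ab>\frac bd=\frac{ab}{g^2}>36.\tag{25}$$

Hence $r(1)=(a-b)/(a+b)$ exceeds $r(-1)=(b-d)/(b+d)$, so $W>0$.

All three coefficients of the quadratic (23) are now positive. By Eq. (15), $k_2<k_3<0<s_B$. The pattern is $(+,-)$ with $\alpha=-k_2<1$, and $N$ is strictly decreasing. The optimal angle is therefore unique. It equals 0 if $G'(1)\ge0$, equals $\pi/2$ if $G'(0)\le0$, and is intermediate otherwise. It remains to follow these two signs as $y$ increases from $y_0$.

*The sign of $G'(0)$.* Let $r_0=r(0)$, so that $1-r_0^2=4(bY+g^2+1)/Z^2$. By Eqs. (10) and (24), $G'(0)$ has the sign of $1-\Lambda$, where

$$\Lambda=\frac{4U(r_0)}K\,\frac{b^2Y^2-(g^2+1)^2}{(Y+2b)^2}.\tag{26}$$

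The derivative of $1-r_0^2$ with respect to $Y$ has the sign of $2b^2-bY-2g^2-2<0$. So $r_0$ increases with $y$ and tends to 1. The last fraction in Eq. (26) is positive and also increasing. Thus $\Lambda$ increases strictly from a value below 1 to infinity, and $G'(0)$ vanishes at exactly one point $y_2>y_0$.

*The sign of $G'(1)$.* We evaluate $\varphi'=R'\operatorname{artanh}r+\frac12s_B\ln(1-r^2)$ at $z=\pm1$. In agreement with the endpoint derivative in Ref. [13], this gives $4ZG'(1)=J-v^2L$, where

$$\begin{aligned}J&=(a-b)\ln\frac ab+(b-d)\ln\frac bd-(a-d)\ln\frac{a+b}{b+d},\\ L&=\frac{\ln(a/b)}{a-b}+\frac{\ln(b/d)}{b-d}.\end{aligned}\tag{27}$$

Put $\varepsilon=ad-b^2=g^2-b^2$. Differentiating and using $\ln(1+t)\le t$, we get

$$\begin{aligned}\frac{\partial J}{\partial y}&=a\ln\!\left(1+\frac\varepsilon{b(a+b)}\right)+d\ln\!\left(1-\frac\varepsilon{d(a+b)}\right)-\frac{(a-d)\varepsilon}{(a+b)(b+d)}\\ &\le\frac{\varepsilon^2}{b(a+b)(b+d)}<\frac{\varepsilon^2}{ab^2}.\end{aligned}$$

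Moreover, $\varepsilon^2=v^2[K+2(g^2+b^2)-v^2]\le\frac43v^2K$. With $ab>3K$, this gives $\partial J/\partial y<4v^2/(9b)$.

To treat $L$, let $n(t)=t/(e^t-1)$, $t_1=\ln(a/b)$ and $t_2=\ln(b/d)$. Then $bL=n(t_1)+n(t_2)+t_2$ and $\partial t_i/\partial y=1$. For $e^t>36$,

$$n'(t)>-\frac t{4\sinh^2(t/2)}\ge-\frac1{2\sinh(t/2)}>-\frac6{35}.$$

By Eq. (25), $b\,\partial L/\partial y>23/35>4/9$.

Hence $J-v^2L$ is strictly decreasing for $y>y_0$. It is positive at $y_0$, where $\varphi$ is strictly convex. It is negative at $y_2$, where $N(1)<N(0)=0$. So it vanishes at exactly one point $y_1\in(y_0,y_2)$. Setting $h_i=k_BTy_i$, we obtain the solution of the model.

**Theorem 2.** *For the dipolar dimer of identical spins at any $T>0$, there are two fields $0<h_1<h_2<\infty$. They are given by the unique roots, with $y>y_0$, of $J=v^2L$ and of $\Lambda=1$, respectively. The discord is*

$$Q=\begin{cases}Q_1,&|h|\le h_1,\\ S(\rho_B)-S(\rho)+S_c(\theta^*),&h_1<|h|<h_2,\\ Q_2,&|h|\ge h_2,\end{cases}\tag{28}$$

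*where $\theta^*$ is the unique zero of $S_c'$ in $(0,\pi/2)$. Throughout the middle interval, $Q<\min\{Q_1,Q_2\}$.*

The optimal angle is the unique minimizer of a continuous function on a compact interval. It therefore depends continuously on $h$ and $T$.

### B. Unlike spins

We now show that two extrema occur within the family (2). Put $y=h_A/k_BT>0$, $m=\tanh(y/2)$ and $h_B=2\tau D$. Expanding the Gibbs state in $x$ at fixed $y$ and $\tau$ gives, up to terms $O(x^2)$,

$$s_A=m,\qquad s_B=x(m+\tau),\qquad c_3=x(1+m\tau),\qquad c=\frac{xm}y.$$

By Eq. (8), up to terms $O(x^3)$,

$$\delta_0=\frac{x^2m^4}{y^2},\qquad \delta_1-\delta_0=x^2\left[(1-m^2)^2-\frac{m^2}{y^2}\right].$$

Thus $G'(0)$ has the sign of

$$\frac{\delta_1}{\delta_0}-M(r(0))=\frac{(1-m^2)y}{2m^3}\left(\frac{4y}{\sinh y}-1\right)+O(x).\tag{29}$$

This expression is analytic in $(x,y,\tau)$ near $x=0$. Its leading term has a simple zero at the positive root of $\sinh y=4y$. For small $x$ and $\tau$ in any fixed bounded interval, the implicit function theorem gives a continuous curve $y(\tau)$ on which $G'(0)=0$. Slightly below this curve, $G'(0)>0$.

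On the curve, $\delta_1/\delta_0=M(r(0))\in(0,1/3)$, so case (d) applies. Also $W(0)=xm(1-m^2)+O(x^2)>0$. The limits of $\kappa/x$ and $w_0-\lambda_1$ as $x\to0$ are positive and independent of $\tau$. Denoting their ratio by $\tau_1>0$, we have

$$k_0=-x(m+\tau)+O(x^2),\qquad k_3=x(\tau_1-m-\tau)+O(x^2).$$

Fix a sufficiently small $x$ and follow the curve from $\tau=-2$ to $\tau=\tau_1$. At the first end $k_0>0$, the pattern is $(-,+)$, and Eq. (20) gives $G''(0)>0$. At the other end $k_3<0<s_B$, the pattern is $(+,-)$, and $G''(0)<0$.

Let $\tau^*$ be the largest value in this interval at which $G''(0)=0$. There $N(0)=N_1(0)=0$, so Eqs. (18) and (19) imply $G'(1/2)>0$. For $\tau$ slightly above $\tau^*$ this inequality persists, while $G'(0)=0$ and $G''(0)<0$. Hence $G'(\xi_1)<0$ for some $\xi_1\in(0,1/2)$. A small decrease of $y$ now gives

$$G'(0)>0,\qquad G'(\xi_1)<0,\qquad G'(1/2)>0.$$

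Thus, *at every sufficiently high temperature, there is a nonempty open set of Zeeman energies $(h_A,h_B)$ for which the dipolar dimer has two interior extrema.*

## VI. Discussion

Theorem 2 shows that the formula used in Ref. [6] is exact for projective measurements precisely outside the window $h_1<|h|<h_2$. This window is present at every positive temperature. By Eq. (25), $e^{y_1}>36gb>18e^{3x}$, so

$$h_1>3D+k_BT\ln18.$$

As $T\to\infty$, the equation $\Lambda=1$ for the upper boundary becomes $y=8\tanh(y/2)$.

The weak-field conclusions of Ref. [6] are therefore confirmed. So is its observation that the discord is largest in zero field. Indeed,

$$Q\le Q_1=\frac{x\sinh x-\cosh x\,\ln\cosh x}{\cosh x+e^{2x}\cosh y},$$

with equality at $h=0$, and the right side decreases strictly with $|h|$.

For POVMs, it suffices to consider rank-one elements $\mu_i(1+\mathbf n_i\cdot\boldsymbol\sigma)$. Splitting each into a mirror pair reduces the problem to maximizing $\sum_i\mu_i\varphi(z_i)$ subject to $\sum_i\mu_i=1$ and $\sum_i\mu_iz_i=0$. The maximum is the least concave majorant of $\varphi$ at $z=0$.

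In case (d) with $W>0$, the numerator in Eq. (10) is strictly increasing. So $\varphi$ is first strictly concave and then strictly convex, where either part may be absent. This proves the single-inflection lemma stated without proof in Ref. [10]. It also recovers the result of Refs. [10,11] in the form

$$Q^{\rm POVM}=S(\rho_B)-S(\rho)+\ln2-\max_{0\le t\le1}\frac{\varphi(-t)+t\,\varphi(1)}{1+t}.$$

A line lying above such a function cannot touch it at two interior points. Hence the oblique projective measurement is not optimal among POVMs, and inside the window of Theorem 2

$$Q^{\rm POVM}<Q<\min\{Q_1,Q_2\}.$$

The two-branch formula thus fails there under either definition of discord.

The state (22) shows why the endpoint criterion needs a restriction. Near both ends its conditional entropy behaves like an increasing function, which would suggest $Q=Q_1$, yet the true minimum is interior. By Theorem 1, this can happen only under condition (21), and even then there is just one interior minimum to find.

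## VII. Conclusions

We have proved that a nonconstant conditional entropy of a two-qubit X state has at most two interior stationary points, of which at most one is a minimum. Two are attained by an explicit rational state and by thermal dipolar pairs of unlike spins. The unimodality hypothesis is therefore false in general. It is true for $|s_A|\le|s_B|$, which includes all exchange-symmetric X states.

For the dipolar dimer of identical spins, we have determined the optimal measurement at all positive temperatures and longitudinal fields. Its axis turns continuously from the longitudinal to the transverse direction between two uniquely determined critical fields.

The intermediate angle and the critical fields are given as unique roots of explicit transcendental equations. Fields oblique to the dimer axis generally lead outside the X family and are not covered here.
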